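\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathsf g}
\newcommand{\nn}{\mathsf n}
\newcommand{\HH}{\mathsf H}
\newcommand{\dd}{\mathbf d}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\par\smallskip\noindent(#1) \textit{#2}:}

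\begin{document}

\title{Existence and uniqueness for general relativistic\\ electromagnetic solids with junction conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gay-Balmaz identified the critical points of the action of a self-gravitating electromagnetic continuum with the solutions of the Einstein and Maxwell equations that satisfy the junction conditions. We prove that, for solids, these critical points exist and are classified, locally in time, by their smooth Cauchy data. The coupling between strain and electromagnetic field is an arbitrary covariant one, and no symmetry or smallness is required. Besides compatibility, which is necessary, the data need only satisfy a pointwise condition expressing the positivity of the energy of short waves. The condition cannot simply be dropped: at a time-reversible boundary state with stable bulk, a negative energy makes the frozen linearized problem ill-posed. We compute the exact threshold for a dielectric solid, and exhibit a polarizable liquid for which the threshold is zero.
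\end{abstract}

\tableofcontents

\section{Introduction}

The crust of a magnetar is a solid that gravitates, responds to a strong electromagnetic field, and ends at a surface whose motion is not known in advance. A Lagrangian theory of such bodies was developed by Gay-Balmaz \cite{GB1,GB2}. The main theorem of \cite{GB2}, in \S3 of that paper, concerns the total action with Gibbons-Hawking-York boundary terms. It states that the critical points are exactly the solutions of the Einstein, Maxwell and balance equations that obey the Israel-Darmois and electromagnetic junction conditions. It leaves open whether there is a critical point with a prescribed initial state, and whether there is only one.

This paper answers both questions for solids. The main difficulty is that, in a polarizable body, the electromagnetic field is not a lower order force. It enters the principal part of the equations of motion and the nonlinear boundary conditions. Moreover, the boundary is free and characteristic, and the energy is not convex.

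\paragraph{Results of the paper.}
\begin{itemize}
\item[(i)] \textsf{Classification of the critical points.} For every constitutive law $\epsilon(\rho,s,E,B,\mathsf c,\g)$ of \cite{GB2}, including anisotropic and inhomogeneous ones, stable Cauchy data belong to a critical point if and only if they are compatible. The critical point is unique up to diffeomorphisms and gauge transformations (Theorem \ref{main}).
\item[(ii)] \textsf{A pointwise hypothesis.} Stability is a condition on the values of the data at each point of the body. It holds near every natural state, whatever the piezoelectric or magnetoelastic coupling (Proposition \ref{natural}).
\item[(iii)] \textsf{Sharpness.} At a time-reversible boundary state with stable bulk, a variation of negative energy makes the frozen linearized problem ill-posed in the sense of Hadamard (Theorem \ref{illposed}).
\item[(iv)] \textsf{An explicit threshold.} A solid with permittivity $\varepsilon$, bulk modulus $\kappa$ and shear modulus $\mu_{\rm s}$, in an exterior electric field $E^+$ normal to its surface, is stable if and only if
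\begin{equation}\label{threshold}
\frac{(\varepsilon-1)^2}{\varepsilon(\varepsilon+1)}\,|E^+|^2<\frac{2\mu_{\rm s}(3\kappa+\mu_{\rm s})}{3\kappa+4\mu_{\rm s}} .
\end{equation}
\end{itemize}
Result (i) concerns the full nonlinear problem, whereas (iii) is a linear statement. Perfect fluids are never stable in our sense, and we prove no existence theorem for them.

\paragraph{Comparison with the literature.} Junction conditions have been derived for very general theories by R\'acsk\'o \cite{Ra} and Senovilla \cite{Sen}. Our concern is instead the solvability of the resulting system. The closest result is that of Andersson, Oliynyk and Schmidt \cite{AOS}, who proved local existence for a self-gravitating elastic body without electromagnetic field. They assume a coercivity inequality on the whole body, prove uniqueness for the reduced equations, and indicate geometric uniqueness in a remark. They allow finite Sobolev regularity, while we work with smooth fields, as does \cite{GB2}. Nonlinear Maxwell equations with a fixed interface were treated in \cite{SS}, self-gravitating neutral liquids in \cite{MS,HHM}, and relativistic plasma-vacuum interfaces in \cite{STW}. We know of no earlier existence theorem for a polarizable or magnetizable solid with a free surface in general relativity.

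Several ideas in the proof are borrowed. Wave coordinates are used as in \cite{CB}, and the metric components are treated as scalars on the material manifold as in \cite{AOS}. Nonlinear boundary conditions are handled by differentiating in time, as in \cite{Ko}. Positivity of the energy on a constraint subspace is the idea behind Dafermos' involutions \cite{Da}. Coercivity in a half-space was studied by Simpson and Spector \cite{SiSp}, and related to well-posedness of variational wave equations by Serre \cite{Ser}. The instability behind \eqref{threshold} is classical in Newtonian physics \cite{Me,CR,ODO}. What makes the coupled problem tractable here is an auxiliary Lagrangian for the metric components, combined with a reflection across the surface. Together they turn the reduced equations into a single Hamiltonian boundary value problem.

\paragraph{Plan of the paper.} In \S\ref{sec2} we describe the action, the data and the main theorem. In \S\ref{sec3} we solve a class of Hamiltonian boundary value problems, and in \S\ref{sec4} we deduce the main theorem. The stability condition is examined in \S\ref{sec5}.

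\section{Critical points and Cauchy data}\label{sec2}

\subsection{Geometric setting}\label{setting}

\paragraph{Configurations.} The speed of light is $1$. Let $\Sigma$ be an oriented manifold of dimension $n\ge2$, not necessarily compact. The body $\cB=\Sigma^-$ is a closed domain in $\Sigma$ with smooth boundary, and $\Sigma^+$ is the closure of its complement. Spacetime $\mathcal M$ is a neighborhood of $\Sigma=\{t=0\}$ in $\R\times\Sigma$, which we shrink freely. Its parts over $\Sigma^\pm$ and $\partial\cB$ are denoted by $\cN^\pm$ and $\cS$. By covariance we may take the world-tube to be the inclusion of $\cN^-$. The world-lines are then the curves $X=\text{const}$, and the world-velocity $u$ is the normalization of $\partial_t$.

A \textit{configuration} consists of Lorentzian metrics $\g^\pm$ and potentials $A^\pm$, smooth up to the boundary on $\cN^\pm$, such that $\partial_t$ is future timelike on $\cN^-$ and
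\begin{equation}\label{prelim}
i^*[\g]=0,\qquad i^*[A]=0 .
\end{equation}
Here $i^*$ is the pull-back to $\cS$ and $[\,\cdot\,]=(\cdot)^+-(\cdot)^-$. We write $F=dA$ and $\mathsf h=i^*\g$. The unit normal $\nn$ of $\cS$ points from $\cN^-$ to $\cN^+$, and $K=\nabla\nn$ is the second fundamental form.

An \textit{equivalence} is a homeomorphism between neighborhoods of $\Sigma$ that is a diffeomorphism on each of $\cN^\pm$, fixes $\Sigma$ pointwise, and preserves the direction of time and each world-line of the body. A \textit{gauge transformation} adds to $A$ the differential of a continuous function that is smooth on each of $\cN^\pm$.

\paragraph{Lagrangian densities and action.} Outside the body, $\cL^+=-\frac12F\wedge\star F$. Inside, $\cL^-(X,\g,F)$ is any smooth $(n+1)$-form valued function, defined on an open set of pointwise values, that is covariant under the reparametrizations $(t,X)\mapsto(\tau(t,X),X)$. This includes all densities $-\epsilon(\rho,s,E,B,\mathsf c,\g)\mu(\g)$ of \cite[\S4]{GB2}, where $\mu(\g)$ is the volume form; the reference tensors supply the dependence on $X$. The current $j$ is the pull-back to $\cN^-$ of a charge $n$-form on $\cB$, and $j=0$ on $\cN^+$. The action is
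\begin{equation}\label{action}
\sum_\pm\int_{\cN^\pm}\Big(\cL^\pm-A\wedge j+\frac1{2\chi}R(\g)\mu(\g)\Big)-\frac1\chi\int_\cS[\tr K]\,\mu(\mathsf h).
\end{equation}
A \textit{critical point} is stationary under all compactly supported variations of the world-tube, the metrics and the potentials that preserve \eqref{prelim}. Define $T$ and $\Pi$ by $\delta\cL=\frac12T^{ab}\delta\g_{ab}\,\mu(\g)+\delta F\wedge\Pi$. In this notation the main theorem of \cite{GB2} reads as follows.

\begin{proposition}[Gay-Balmaz]\label{GB}
A configuration is a critical point if and only if
\begin{equation}\label{system}
Ein(\g)=\chi T,\quad d\Pi=j\quad\text{on }\cN^\pm,\qquad [K]=0,\quad i^*[\Pi]=0\quad\text{on }\cS .
\end{equation}
These equations imply the balance laws
\begin{equation}\label{balance}
\dv T=0\quad\text{on }\cN^\pm,\qquad [T](\nn,\cdot)=0\quad\text{on }\cS .
\end{equation}
\end{proposition}

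\begin{proof}
A variation of the world-tube is induced by a family of diffeomorphisms of $\mathcal M$. Pulling back by them preserves the action and \eqref{prelim}, so it suffices to vary the fields with the world-tube fixed. The first variation then has the bulk integrand $\frac1{2\chi}(\chi T-Ein)^{ab}\delta\g_{ab}\,\mu(\g)+\delta A\wedge(d\Pi-j)$. Its boundary terms are nonzero multiples of $[K-\mathsf h\tr K]^{ab}\delta\mathsf h_{ab}\,\mu(\mathsf h)$ and $\delta A\wedge[\Pi]$. This gives \eqref{system}, and \eqref{balance} follows from the Bianchi and Gauss-Codazzi identities.
\end{proof}

\subsection{Compatible and stable data}\label{data}

\paragraph{Cauchy data.} We consider configurations for which $\Sigma$ is spacelike and has no corner. The latter means that, along $\partial\cB$, the component of $u$ on the unit normal of $\partial\cB$ in $\Sigma^\pm$ is the same on both sides, these normals pointing from $\Sigma^-$ to $\Sigma^+$. The \textit{Cauchy data} are the first and second fundamental forms of $\Sigma^\pm$, the pull-back $\bar A$ of $A$ and the electric field on $\Sigma^\pm$, and the component $v$ of $u$ tangent to $\cB$.

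A field is \textit{flat} if it vanishes to infinite order at $t=0$. A \textit{formal solution} is a configuration that satisfies \eqref{system} up to flat errors. Data are \textit{compatible} if they are the data of a formal solution. This amounts to the constraint equations together with corner conditions on $\partial\cB$; see Remark \ref{compat}.

\paragraph{The frozen Hessian.} Fix $X_0\in\cB$. The data determine $\g$, $u$ and $F^\pm$ on $T_{X_0}\mathcal M$. At a boundary point we identify the two one-sided tangent spaces by the isometry that fixes $T\cS$ and $\nn$. Choose linear coordinates $(t,X)$ such that $\partial_t=u$, $T_{X_0}\Sigma=\{t=0\}$, and $X$ is orthonormal on $T_{X_0}\Sigma$. We arrange that the body is $\Omega=\{X^n<0\}$ at a boundary point, and set $\Omega=\R^n$ at an interior point. Identifying densities with functions, put
\[
Q^\pm(\Xi,F')=\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\cL^\pm\big(X_0,(I+\lambda\Xi)^*\g,\,F^\pm+\lambda F'\big)
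\]
for an endomorphism $\Xi$ and a $2$-form $F'$. Let $Q=Q^-$ on $\Omega$ and $Q=Q^+$ outside. A form is \textit{spatial} if it has no $dt$ component, and $\dd$ is the exterior derivative in $X$.

\begin{definition}\label{stable}
The data are \textit{stable at $X_0$} if the following two conditions hold.
\begin{itemize}
\item[(S1)] $Q^-(dt\otimes\xi,dt\wedge a)>0$ for all $\xi\in u^\perp$ and spatial covectors $a$, not both zero.
\item[(S2)] There is $c>0$ such that
\[
W(\xi,a):=\sup_{\phi\in H^1(\R^n)}\Big\{-\int_{\R^n}Q(\dd\xi,\;\dd a+dt\wedge\dd\phi)\,dX\Big\}\ge c\big(\|\dd\xi\|_{L^2}^2+\|\dd a\|_{L^2}^2\big)
\]
for all $\xi\in H^1(\R^n;u^\perp)$ and all spatial one-forms $a\in H^1(\R^n)$. At a boundary point, $\xi$ is taken even in $X^n$.
\end{itemize}
\end{definition}

Thus (S1) is the positivity of inertia and permittivity, and $W$ is the energy of a static perturbation once the electric potential has adjusted to it. The parity of $\xi$ merely selects an extension of the displacement to the vacuum. At an interior point, Plancherel's theorem reduces (S2) to the Legendre-Hadamard type condition
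\begin{equation}\label{LH}
\max_{\phi\in\R}\big\{-Q^-\big(k\otimes\xi,\,k\wedge(a+\phi\,dt)\big)\big\}>0
\end{equation}
for all spatial covectors $k\ne0$ and $a$, and all $\xi\in u^\perp$, with $(\xi,k\wedge a)\ne0$.

Two consequences of covariance will be used. First, $\cL^-((I+dt\otimes\xi)^*\g,F+dt\wedge a)$ is homogeneous of degree one in $(u+\xi,\mathbf i_uF+a)$. Its Hessian therefore annihilates $(u,\mathbf i_uF)$, so (S1) holds with $u^\perp$ replaced by any complement of $u$. Second, for any covector $k$,
\[
\cL^+\big((I+\lambda k\otimes\xi)^*\g,F+\lambda k\wedge a\big)=(1+\lambda k(\xi))\,\cL^+\Big(\g,\,F+\frac{\lambda\,k\wedge(a-\mathbf i_\xi F)}{1+\lambda k(\xi)}\Big),
\]
and hence
\begin{equation}\label{rankone}
Q^+(k\otimes\xi,k\wedge a)=-\sqrt{|\g|}\;|k\wedge(a-\mathbf i_\xi F^+)|^2_\g .
\end{equation}

\begin{theorem}[Classification of the critical points]\label{main}
Let $\cL^-$ and $j$ be as in \S\ref{setting}, and consider smooth Cauchy data that are stable at every point of $\cB$. Then the following statements are equivalent:
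\begin{itemize}
\item[\bf(i)] the action \eqref{action} has a critical point near $\Sigma$ with these data;
\item[\bf(ii)] the equations and junction conditions \eqref{system}, \eqref{balance} have a solution near $\Sigma$ with these data;
\item[\bf(iii)] the data are compatible.
\end{itemize}
Any two critical points with these data are related, near $\Sigma$, by an equivalence and a gauge transformation.
\end{theorem}

Proposition \ref{GB} gives (i)$\Leftrightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. The implication (iii)$\Rightarrow$(ii) and the uniqueness are proved in \S\ref{sec4}.

\section{Hamiltonian boundary value problems}\label{sec3}

In this section $\Omega$ is $\{X^n<0\}$ or $\R^n$. Derivatives in $t,X^1,\dots,X^{n-1}$ are called \textit{tangential}. When $\Omega=\R^n$, all derivatives count as tangential and the boundary conditions are omitted.

\subsection{The linear problem}

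\paragraph{The operator $\cJ$.} Let $z=(p,b)$, where $p$ is a finite list of functions and one-forms on $\Omega$, and $b$ is a corresponding list of forms of one degree higher. Each entry is declared \textit{free} or \textit{clamped}. We realize $\dd$ as a closed operator in $L^2(\Omega)$, with the maximal domain on free entries and the minimal domain on clamped ones. Then
\[
\cJ(p,b)=(-\dd^*b,\dd p)=\sum_iJ^i\partial_i(p,b)
\]
is skew-adjoint and commutes with tangential translations, and the $J^i$ are constant symmetric matrices. A field in $H^1$ lies in the domain of $\cJ$ exactly when, on $\partial\Omega$, the clamped entries of $p$ have zero pull-back and the free entries of $b$ have zero contraction with $\partial_n$. We write these conditions as $\mathsf Bz=0$.

Let $\cZ=(\ker\cJ)^\perp$ be the closure of the range of $\cJ$. For $z\in\cZ$, the form $b$ is closed and the one-form entries of $p$ are divergence free. A field is called \textit{scalar} if its only nonzero entries are function entries of $p$. Scalar $L^2$ fields belong to $\cZ$, since a constant function in $L^2$ vanishes. We fix a constant symmetric matrix $\HH_0$ and $c_0>0$ with
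\begin{equation}\label{pos}
\langle\HH_0z,z\rangle\ge c_0\|z\|_{L^2}^2\qquad\text{for all }z\in\cZ .
\end{equation}

\begin{lemma}[Normal derivatives]\label{normal}
Let $P$ be the orthogonal projection onto $\ker J^n$. For $z\in\cZ$, $\partial_nPz$ is a constant coefficient combination of $\partial_1z,\dots,\partial_{n-1}z$. If a symmetric matrix $\HH$ is positive definite on $\ran J^n$, then $z\mapsto(Pz,J^n\HH z)$ is injective. This applies whenever $|\HH-\HH_0|\le c_0/2$.
\end{lemma}

\begin{proof}
The vector $Pz$ consists of the normal part of $p$ and the tangential part of $b$, so the first claim restates $\dv p=0$ and $\dd b=0$. If $Pz=0$ and $J^n\HH z=0$, then $z\in\ran J^n$ and $\HH z\perp\ran J^n$, whence $z=0$. Finally, apply \eqref{pos} to $N^{-1}\cJ(\beta\sin(NX^n)\zeta)$, with $\beta\in C_c^\infty(\Omega)$ and $\zeta$ constant. Letting $N\to\infty$ gives $\HH_0\ge c_0$ on $\ran J^n$.
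\end{proof}

\paragraph{Norms.} Fix $t_0>0$. For $0\le t\le t_0$, let $\|\cdot\|_{m,t}$ and $|\cdot|_t$ be the $H^m$ and $W^{1,\infty}$ norms on $(-t_0,t)\times\Omega$. For $0<t_1\le t_0$, let $\cX$ be the space of fields that vanish for $t\le0$ and have all norms $\|\cdot\|_{m,t_1}$ finite. On $\cX$,
\begin{equation}\label{poincare}
\|a\|_{m,t}^2\le t_0\int_0^t\|\partial_ta\|_{m,\tau}^2\,d\tau .
\end{equation}
We use Moser's inequalities \cite[Ch.~13, \S3]{Ta}, whose constants are uniform in $t\in[0,t_0]$. For $|\alpha|\le m$ they read
\[
\|aa'\|_m\le C(\|a\|_{L^\infty}\|a'\|_m+\|a\|_m\|a'\|_{L^\infty}),\qquad
\|[\partial^\alpha,a]a'\|_0\le C(|a|\,\|a'\|_{m-1}+\|a\|_m\|a'\|_{L^\infty}).
\]
Also, $\|f(t,X,a)\|_m\le C(\|a\|_{L^\infty})(1+\|a\|_m)$ if $f$ is smooth with derivatives bounded uniformly in $X$, and $f(t,X,0)$ has compact support in $X$.

\begin{lemma}[Linear estimates]\label{linear}
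Let $\HH=\HH_*+\HH_1$ be symmetric with $|\HH-\HH_0|\le c_0/2$, where $\HH_*$ has bounded derivatives of all orders, $\HH_1\in\cX$ and $|\HH_1|_{t_1}\le R$. Let $G,f\in\cX$, with $f$ scalar. Then
\begin{equation}\label{lin}
\partial_tw=\cJ(\HH w+G)+f,\qquad\mathsf B(\HH w+G)=0
\end{equation}
has a unique solution $w\in\cX$. For $t\le t_1$ and $m\ge1$,
\begin{align}
\|w(t)\|_{L^2}^2&\le C\big(\|\partial_tG\|_{0,t}^2+\|f\|_{0,t}^2\big),\label{basic}\\
\|w\|_{m,t}^2&\le C_m\int_0^t\big(\|\partial_tG\|_{m,\tau}^2+\|f\|_{m,\tau}^2\big)d\tau+C_m|w|_t^2\int_0^t\|\partial_t\HH_1\|_{m,\tau}^2\,d\tau .\label{tame}
\end{align}
The constants depend only on $m$, $\HH_*$, $c_0$, $R$ and $t_0$.
\end{lemma}

\begin{proof}
\step1{Energy} Integrating \eqref{lin} in time shows that $w(t)\in\cZ$, so $\langle\HH w,w\rangle\ge\frac12c_0\|w\|_{L^2}^2$. Skew-adjointness gives
\[
\frac d{dt}\Big(\frac12\langle\HH w,w\rangle+\langle G,w\rangle\Big)=\frac12\langle(\partial_t\HH)w,w\rangle+\langle\partial_tG,w\rangle+\langle\HH w+G,f\rangle .
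\]
Since $G$ vanishes at $t=0$, Gronwall's lemma yields \eqref{basic}, and hence uniqueness. A tangential derivative $\partial^\alpha w$ solves \eqref{lin} with the sources $G_\alpha=\partial^\alpha G+[\partial^\alpha,\HH]w$ and $\partial^\alpha f$. Here
\[
\partial_tG_\alpha=\partial^\alpha\partial_tG+[\partial^\alpha,\partial_t\HH]w+[\partial^\alpha,\HH]\partial_tw
\]
contains only tangential derivatives of $w$, of order at most $|\alpha|$.

\step2{Existence} Replace $\cJ$ by the bounded skew-adjoint operator $\cJ_N=\cJ(1-N^{-2}\cJ^2)^{-1}$ and drop the boundary condition. The result is an ordinary differential equation in each tangential Sobolev space. As $\cJ_N$ has range in $\cZ$ and commutes with tangential derivatives, step (1) applies to its solution. With Gronwall's lemma it bounds every tangential derivative in $L^2$, uniformly in $N$.

Let $w$ be a weak limit. It takes values in $\cZ$, and $\langle\partial_tw-f,\zeta\rangle=-\langle\HH w+G,\cJ\zeta\rangle$ for all $\zeta$ in the domain of $\cJ$. Thus $\HH w+G$ lies in that domain and the equation holds. The equation and Lemma \ref{normal} express $\partial_n(Pw,J^n\HH w)$ through tangential derivatives and the sources. Since $w$ is recovered from $(Pw,J^n\HH w)$ by a smooth left inverse, induction on the number of normal derivatives gives $w\in\cX$.

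\step3{Higher estimates} For tangential $\partial^\alpha$ with $|\alpha|\le m$, Moser's inequalities and \eqref{poincare} give
\[
\|\partial_tG_\alpha\|_{0,t}\le\|\partial_tG\|_{m,t}+C\|w\|_{m,t}+C|w|_t\|\partial_t\HH_1\|_{m,t}.
\]
Next, apply any derivative of order $m-1$ to the equation and to the relation for $\partial_nPw$. Lemma \ref{normal} and induction on the number of normal derivatives give
\[
\|w\|_{m,t}\le C\Big(\sum_{\alpha\text{ tangential},\,|\alpha|\le m}\|\partial^\alpha w\|_{0,t}+\|w\|_{m-1,t}+|w|_t\|\HH_1\|_{m,t}+\|G\|_{m,t}+\|f\|_{m-1,t}\Big).
\]
Estimate the sum by \eqref{basic}, integrated in time, and the other terms by \eqref{poincare}. This proves \eqref{tame} with an additional term $C\int_0^t\|w\|^2_{m,\tau}d\tau$, which Gronwall's lemma removes.
\end{proof}

\subsection{The nonlinear problem}

Let $y$ be a further vector valued unknown, and write $\omega=(y,z)$. Consider
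\begin{equation}\label{nonlin}
\partial_tz=\cJ\big(\eta(t,X,\omega)\big)+f(t,X,\omega),\qquad\partial_ty=r(t,X,\omega),\qquad\mathsf B\,\eta(t,X,\omega)=0,
\end{equation}
where $\eta,f,r$ are smooth, $f$ is scalar, and the matrix $\partial_z\eta$ is symmetric.

\begin{theorem}\label{abstract}
Let $\hat\omega$ be smooth near the origin of $\R\times\overline\Omega$ and satisfy \eqref{nonlin} up to flat errors. Suppose that $\HH_0=\partial_z\eta(0,0,\hat\omega(0,0))$ satisfies \eqref{pos}. Then \eqref{nonlin} has exactly one germ of smooth solution $\omega$ at the origin such that $\omega-\hat\omega$ is flat.
\end{theorem}

\begin{proof}
We treat $t\ge0$. Reversing time only changes the signs of $\cJ$, $f$ and $r$, and the two halves fit together smoothly because both have the Taylor series of $\hat\omega$.

\step1{Normalization} Subtract a flat field from $\eta(\hat\omega)$ to obtain $\hat\eta$ with $\mathsf B\hat\eta=0$, and set $\hat f=f(\hat\omega)$. Replace $\hat z$ by $\hat z|_{t=0}+\int_0^t(\cJ\hat\eta+\hat f)$, which is a flat change. The difference $\omega-\hat\omega$, renamed $\omega$, then solves a system of the form \eqref{nonlin} in which $\eta,f,r$ are flat at $\omega=0$.

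Let $\beta(X)$ be a cutoff with small support, equal to $1$ near $0$. Replace $\eta,f,r$ by $\beta\eta+(1-\beta)\HH_0z$, $\beta f$, $\beta r$. For $t<0$, subtract from them their values at $\omega=0$; this preserves smoothness. If $t_0$ and the support of $\beta$ are small, then $\HH_*=\partial_z\eta(t,X,0)$ is within $c_0/4$ of $\HH_0$.

\step2{Iteration} Fix an integer $m_0>(n+3)/2$. Let $\omega\in\cX$ satisfy $\|\partial_t\omega\|_{m_0,t_1}\le1$. Then $|\partial_t\omega|_{t_1}\le C$ and $|\omega|_{t_1}\le Ct_1$, so Lemma \ref{linear} applies to $\HH(\omega)=\partial_z\eta(t,X,\omega)$ if $t_1$ is small. Let $w$ solve \eqref{lin} with this matrix and the sources
\[
G(\omega)=(\partial_t\eta)(t,X,\omega)+(\partial_y\eta)(t,X,\omega)\,r(t,X,\omega),\qquad\partial_t\big(f(t,X,\omega)\big).
\]
Define $\Psi\omega\in\cX$ by $\partial_t\Psi\omega=(r(t,X,\omega),w)$. By \eqref{tame}, \eqref{poincare} and Moser's inequalities,
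\begin{equation}\label{volterra}
\|\partial_t\Psi\omega\|_{m,t}^2\le C_m(1+|w|_t^2)\int_0^t\big(1+\|\partial_t\omega\|_{m,\tau}^2\big)d\tau .
\end{equation}
Since $|w|_t\le C\|w\|_{m_0,t}$, the case $m=m_0$ gives $\|\partial_t\Psi\omega\|_{m_0,t_1}\le1$ for small $t_1$. The iterates $\omega_l=\Psi^l(0)$ are therefore defined, and $|w|_{t_1}$ is uniformly bounded. Induction on $l$ in \eqref{volterra} now gives $1+\|\partial_t\omega_l\|_{m,t}^2\le e^{C'_mt}$ for every $m$.

\step3{Convergence} For two inputs $\omega,\omega'$, the difference $w-w'$ solves \eqref{lin} with the matrix $\HH(\omega)$ and the sources $(\HH(\omega)-\HH(\omega'))w'+G(\omega)-G(\omega')$ and $\partial_t(f(\omega)-f(\omega'))$. The $W^{1,\infty}$ bounds and \eqref{basic} give
\[
\|\partial_t(\Psi\omega-\Psi\omega')\|_{0,t_1}^2\le Ct_1\|\partial_t(\omega-\omega')\|_{0,t_1}^2 .
\]
For small $t_1$ the iterates converge in $L^2$, and by interpolation in every $H^m$. The limit satisfies $\partial_ty=r$, so $\HH\,\partial_tz+G=\partial_t(\eta(t,X,\omega))$. It thus satisfies the time derivatives of the two other relations in \eqref{nonlin}. These relations hold for $t\le0$, hence for all $t\le t_1$.

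\step4{Uniqueness} Let $(y,z)$ be the difference of two solutions, extended by zero to $t<0$. Near the origin it solves $\partial_tz=\cJ\eta+f$, $\partial_ty=r$, $\mathsf B\eta=0$, where now $\eta=\HH z+\mathsf Gy$ and $f,r$ are linear in $(y,z)$. The coefficients are smooth, and $\HH$ is symmetric and equals $\HH_0$ at the origin.

Make Holmgren's change of variables $t'=t+|X|^2$, and put $\mathsf X=2\sum X^iJ^i$ and $z'=z-\mathsf X\eta$. Then $\partial_{t'}z'=\cJ\eta+f$ and $\eta=\HH'z'+\mathsf G'y$. The matrix $\HH'=(I-\HH\mathsf X)^{-1}\HH$ is symmetric and close to $\HH_0$. The fields are supported in $|X|^2\le t'$, so for small $t'$ we may apply \eqref{basic} with $G=\mathsf G'y$. Together with the equation for $y$ it gives $\|(y,z')(t')\|_{L^2}^2\le C\int_0^{t'}\|(y,z')\|_{L^2}^2$. Hence $(y,z)=0$ near the origin.
\end{proof}

\section{Construction and uniqueness of the critical points}\label{sec4}

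Let $\hat{\mathsf s}$ be a formal solution with the given data. Until the last step we work with $F$ rather than $A$, so the equations include $dF=0$ and $i^*[F]=0$. We call a solution \textit{adapted} if its metric and Faraday form differ from those of $\hat{\mathsf s}$ by flat terms.

\subsection{Formal solutions}

\begin{lemma}\label{formal}
Near any point of $\Sigma$, a solution with the data of $\hat{\mathsf s}$ is equivalent to an adapted one.
\end{lemma}

\begin{proof}
Extend the fields smoothly across $\cS$ from each side, and use Gaussian coordinates $(\tau,Y)$ based on $\Sigma$. The world-lines are graphs $Y=\Phi(\tau,X)$. The spatial Ricci equations give $\partial_\tau^2\g$. The equation $\dv T=0$ and Maxwell's equations give $\partial_\tau^2\Phi$ and $\partial_\tau F$, because their coefficient matrix is invertible by (S1). By induction, the data determine the Taylor series in $\tau$ of $\g$, $F$ and $\Phi$ at every point of $\Sigma^\pm$.

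Matching Gaussian coordinates therefore gives diffeomorphisms $\psi^\pm$ that fix $\Sigma^\pm$ and pull the solution back to $\hat{\mathsf s}$ up to flat terms. After a flat change, $\psi^-$ preserves each world-line.

It remains to match $\psi^+$ and $\psi^-$ on $\cS$. Both restrictions embed $\cS$ in the extended exterior spacetime. By the junction conditions, both have the first and second fundamental forms given by $\hat{\mathsf s}$, up to flat terms. They have the same $1$-jet along $\partial\cB$, since $\Sigma$ has no corner and so the data determine $u$ on the exterior side too. Along each world-line in $\cS$, the position, the tangent frame and the normal solve the Gauss-Weingarten system of ordinary differential equations. The two embeddings thus differ by a flat term. Adding this term, extended constantly in $X^n$, to $\psi^+$ produces the required equivalence.
\end{proof}

\begin{remark}[Meaning of compatibility]\label{compat}
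The recursion above can be run on any data satisfying (S1). If they solve the Einstein and Gauss constraints, then the series solves the field equations, because the constraints propagate by the Bianchi identity and $dj=0$. Borel's lemma realizes the series by smooth fields. Away from $\partial\cB$, compatibility therefore means only the constraints. In particular, such a solution of the constraints is compatible if it agrees near $\partial\cB$ with compatible data.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Steps (1) to (6) take place near a point $X_0\in\partial\cB$. We use coordinates $(t,X)$, smooth on each side, that induce at $X_0$ the linear coordinates of \S\ref{data}, with $\cN^-=\{X^n\le0\}$ and with $\partial_t$ along the world-lines. At an interior point of $\cB$, omit the exterior and the junction conditions. At a vacuum point, also omit $\xi$ and choose $\partial_t$ timelike. Below, $\Box$ is the scalar wave operator of the metric under consideration.

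\step1{Formal wave coordinates} We claim that $\hat{\mathsf s}$ admits functions $\hat x^0,\dots,\hat x^n$, smooth on each side, such that $[\hat x]=0$ and both $\Box\hat x$ and $[\nn\hat x]$ are flat. Moreover, $d\hat x$ can be any coframe at $X_0$; we take $\ker d\hat x^0=u^\perp$ there.

Indeed, Taylor expansion in $t$ and Borel's lemma give $\hat x^+$ with $\Box\hat x^+$ flat. Expansion in $X^n$ gives $\tilde x$ on $\cN^-$, with the same value and normal derivative as $\hat x^+$ on $\cS$, such that $\Box\tilde x$ vanishes to infinite order on $\cS$. Take $\hat x^-$ with the Cauchy data of $\tilde x$ at $t=0$ and with $\Box\hat x^-$ flat. By induction on the number of time derivatives, $\hat x^--\tilde x$ vanishes to infinite order on $\partial\cB$. A flat correction of $\hat x^-$ proves the claim.

For any such coordinates $x$, write $\g=\gamma_{\mu\nu}dx^\mu dx^\nu$. On $\cS$, for $Y$ tangent to $\cS$,
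\[
\nabla^2x(\nn,Y)=Y(\nn x)-(\nabla_Y\nn)x,\qquad\nabla^2x(\nn,\nn)=\Box x-\Box_{\mathsf h}x-(\tr K)\,\nn x .
\]
Since $\gamma^{\mu\nu}=\g(dx^\mu,dx^\nu)$, the conditions $[x]=[\nn x]=[\Box x]=0$ and $[K]=0$ imply $[\gamma]=[\nn\gamma]=0$. For $\hat{\mathsf s}$ and $\hat x$ this holds up to flat errors.

\step2{The reduced system} Our unknowns are $F^\pm$, the functions $\gamma^\pm_{\mu\nu}$, and a displacement $\xi$. We set
\begin{equation}\label{ansatz}
x=\hat x+\xi,\qquad\xi^0=0,\qquad\xi\text{ even in }X^n,\qquad\g=\gamma_{\mu\nu}dx^\mu dx^\nu .
\end{equation}
Let $V_\nu=-\gamma_{\nu\mu}\Box x^\mu$. The expression $Ric_{\mu\nu}+\frac12\Box\gamma_{\mu\nu}-\nabla_{(\mu}V_{\nu)}$ depends only on $\gamma$ and $\partial\gamma/\partial x$. Consequently
\begin{equation}\label{redEin}
Ein_{\mu\nu}-\chi T_{\mu\nu}=\nabla_{(\mu}V_{\nu)}-\tfrac12\gamma_{\mu\nu}\dv V
\end{equation}
is equivalent to $\Box\gamma_{\mu\nu}=S_{\mu\nu}$, with $S$ a smooth function of $(t,X,\gamma,d\gamma,d\xi,F)$ on each side. The reduced system is
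\begin{equation}\label{reduced}
\left\{\begin{array}{l}
\Box\gamma=S,\quad dF=0,\quad d\Pi=j\quad\text{on }\cN^\pm,\qquad(\dv T)(\partial_{x^i})=0\quad\text{on }\cN^-,\\[1mm]
[\gamma]=[\nn\gamma]=0,\quad i^*[F]=i^*[\Pi]=0,\quad[T](\nn,\partial_{x^i})=0\quad\text{on }\cS,
\end{array}\right.
\end{equation}
where $1\le i\le n$. The formal solution, with $\xi=0$, satisfies it up to flat errors.

\step3{Hamiltonian form} The operator $\Box$ depends on $d\xi$, so the first equation contains second derivatives of $\xi$. To restore the symmetry of the principal part, take a small $\delta>0$ and introduce
\[
\cL_\delta=\cL-\frac\delta2\sum_{\mu\le\nu}|d\gamma_{\mu\nu}|_\g^2\,\mu(\g),
\]
regarded as a function of $(t,X,\gamma)$ and $(d\xi,d\gamma,F)$. Its stress tensor is $\Theta=T+\delta\theta$, where $\theta$ is the sum of the stress tensors of the scalar fields $\gamma_{\mu\nu}$. We have $\partial\cL_\delta/\partial\xi^i_{,a}=\sqrt{|\g|}\,\Theta(dX^a,\partial_{x^i})$, with $X^0=t$. Hence
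\begin{align*}
\partial_a\frac{\partial\cL_\delta}{\partial\xi^i_{,a}}&=\sqrt{|\g|}\Big((\dv T)(\partial_{x^i})+\delta\sum_{\mu\le\nu}\Box\gamma_{\mu\nu}\,\partial_{x^i}\gamma_{\mu\nu}+\frac12\Theta^{\mu\nu}\partial_{x^i}\gamma_{\mu\nu}\Big),\\
\partial_a\frac{\partial\cL_\delta}{\partial\gamma_{\mu\nu,a}}&=-\delta\sqrt{|\g|}\,\Box\gamma_{\mu\nu}.
\end{align*}
After substituting $S$ for $\Box\gamma$, all terms on the right except $\dv T$ are of first order. On $\cN^+$ we have $\dv T=0$ by Maxwell's equations. On $\cS$ we have $[\theta]=0$ when $[\gamma]=[\nn\gamma]=0$, so the auxiliary term exerts no force on the surface.

Pull the exterior fields back by the reflection $X^n\mapsto-X^n$, and let $L$ be the sum of the two densities $\cL_\delta$, now both defined on $\R\times\Omega$. Given the other equations, the two conditions on $T$ in \eqref{reduced} are equivalent to
\[
\partial_a\frac{\partial L}{\partial\xi^i_{,a}}=\text{first order terms},\qquad\frac{\partial L}{\partial\xi^i_{,n}}=0\quad\text{on }\cS .
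\]
For $\gamma$ and $F$, use the sum and the difference of the two sides as unknowns. Declare the differences clamped, and the sums and $\xi$ free. Write $(d\xi,d\gamma,F)=dt\wedge e+b$ with $e$ and $b$ spatial, and set
\[
y=(\xi,\gamma),\qquad p=\frac{\partial L}{\partial e},\qquad z=(p,b),\qquad H=p\cdot e-L .
\]
Step (4) shows that this Legendre transform is regular. Since $\partial_zH=(e,-\partial L/\partial b)$, the evolution part of \eqref{reduced} is \eqref{nonlin} with $\eta=\partial_zH$, a scalar source $f$, and $r$ equal to the function entries of $e$. The current does not appear, as $\mathbf i_{\partial_t}j=0$. The condition $\mathsf B\eta=0$ says that $\partial_t[\gamma]$, $[\nn\gamma]$, $[T](\nn,\partial_{x^i})$ and the $dt$ parts of $i^*[F]$ and $i^*[\Pi]$ vanish.

The remaining relations are $[\gamma]=0$, the equality of $\dd y$ with the corresponding entries of $b$, and the spatial parts of Maxwell's equations and their junction conditions. They hold at $t=0$, and their time derivatives vanish by \eqref{nonlin}. Thus \eqref{reduced} and \eqref{nonlin} are equivalent for fields that differ from the formal solution by flat terms.

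\step4{Positivity} Write the Hessian of $L$ in $(e,b)$ at the origin as
\[
\mathsf Q(e,b)=\mathsf Me\cdot e+2\mathsf Nb\cdot e-\mathsf Kb\cdot b .
\]
It equals $Q^-+Q^++\delta Q'$, where $Q'$ involves only the variations of $d\xi$ and $d\gamma$. On those of $d\gamma$ alone, $Q'$ is positive definite on time derivatives and negative definite on spatial ones, because $dt$ and $\partial_t$ are timelike. By (S1) and \eqref{rankone} with $k=dt$, the form $Q^-+Q^+$ is positive definite on the entries of $e$ belonging to $\xi$ and $F^\pm$. Young's inequality then gives $\mathsf M>0$ for small $\delta$. In the same way, (S2) and density give
\[
\sup_\phi\Big\{-\int_\Omega\mathsf Q(\dd\phi,b)\Big\}\ge c\|b\|_{L^2}^2\qquad\text{for }b\in\overline{\ran\dd}.
\]
Here $\dd\phi$ denotes the gradient of $\phi\in H^1(\R^n)$, folded and placed in the electric entries of $e$.

Let $\HH_0$ be the Hessian of $H$ in $z$ at the origin. If $p=\mathsf Me+\mathsf Nb$, then for every $e'$
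\begin{equation}\label{legendre}
\HH_0z\cdot z=\mathsf Me\cdot e+\mathsf Kb\cdot b=\mathsf M(e-e')\cdot(e-e')-\mathsf Q(e',b)+2p\cdot e' .
\end{equation}
For $z\in\cZ$ we have $b\in\overline{\ran\dd}$ and $p\perp\dd\phi$. Taking $e'=\dd\phi$ gives $\langle\HH_0z,z\rangle\ge c\|b\|_{L^2}^2$. Also $\langle\HH_0z,z\rangle\ge c\|e\|_{L^2}^2-C\|b\|_{L^2}^2$, and \eqref{pos} follows. By Theorem \ref{abstract}, the system \eqref{reduced} has a unique solution germ that differs from the formal solution by flat terms.

The same construction applies to the Lagrangian $-\frac12|dU|^2_\g\mu(\g)$ in a given metric, for which $\mathsf M$ and $\mathsf K$ are positive definite. Theorem \ref{abstract} therefore also covers the problems
\begin{equation}\label{wave}
\Box U=f(t,X,U,dU)\quad\text{on }\cN^\pm,\qquad[U]=[\nn U]=0 .
\end{equation}

\step5{Return to the Einstein equations} Consider the solution of \eqref{reduced}. The map $x$ sends $\cN^\pm$ to the two sides of a smooth hypersurface, and $\gamma$ is a $C^1$ function of $x$. Hence $i^*[\g]=0$, $[K]=0$ and $[V]=0$.

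For a compactly supported field $Z=\varphi\,\partial_t$, covariance gives on each side
\[
d(\mathbf i_Z\cL)=T^{ab}\nabla_aZ_b\,\mu(\g)+d(\mathbf i_ZF)\wedge\Pi .
\]
Integrate over both sides. The left side contributes nothing, since $Z$ is tangent to $\cS$. Neither does the last term, by Maxwell's equations, their junction conditions, and $\mathbf i_ZF\wedge j=0$. As $\varphi$ is arbitrary, $(\dv T)(\partial_t)=0$ and $[T](\nn,\partial_t)=0$. The vectors $\partial_t,\partial_{x^1},\dots,\partial_{x^n}$ form a basis, so \eqref{balance} holds.

The divergence of \eqref{redEin} now reads $\nabla^\mu\nabla_\mu V_\nu+Ric_\nu{}^\mu V_\mu=0$. The Gauss-Codazzi identities give $[Ein](\nn,\cdot)=0$. Since $[\nabla_\mu V_\nu]=\nn_\mu[\nn V_\nu]$, contracting the jump of \eqref{redEin} with $\nn^\mu$ gives $\frac12[\nn V_\nu]=0$. So $(V_\nu)$ is a flat solution of a linear homogeneous problem of type \eqref{wave}, and it vanishes. We have obtained an adapted solution of \eqref{system} near $X_0$.

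\step6{Uniqueness} Take any adapted solution near $X_0$. By \eqref{wave} it has coordinates $x$ with $\Box x=0$, $[x]=[\nn x]=0$ and $x-\hat x$ flat. On $\cN^-$ define $\psi(t,X)=(\tau(t,X),X)$ by $x^0\circ\psi=\hat x^0$, which is possible since $\partial_tx^0\ne0$. Put $\xi=x\circ\psi-\hat x$ there, extend $\xi$ evenly, and define $\psi=x^{-1}\circ(\hat x+\xi)$ on $\cN^+$. The two definitions agree on $\cS$ and $\psi-\mathrm{id}$ is flat, so $\psi$ is an equivalence.

The pull-back of the solution by $\psi$ has the form \eqref{ansatz} with $V=0$. By step (1) and \eqref{balance} it solves \eqref{reduced}, so it is the solution found in step (4). With Lemma \ref{formal}, any two solutions with the same data are therefore equivalent near each point of $\Sigma$. Such a local equivalence is unique, because on each side it is an isometry fixing $\Sigma$ and the direction of time. The local equivalences thus define one equivalence near $\Sigma$.

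\step7{Gluing} Cover $\Sigma$ by a locally finite family of compact sets $C_l$, each lying in a chart that carries an adapted solution $\mathsf s_l$. Suppose that an adapted solution $\mathsf s$ has been constructed near $C=C_1\cup\dots\cup C_{l-1}$. By step (6), there is an equivalence $\psi$ near $C\cap C_l$ with $\psi^*\mathsf s_l=\mathsf s$ and $\psi-\mathrm{id}$ flat. Take a cutoff $\beta(X)$ supported where $\psi$ is defined and equal to $1$ near $C\cap C_l$. Then $\mathrm{id}+\beta(\psi-\mathrm{id})$ is an equivalence near $C_l$, and the pull-back of $\mathsf s_l$ by it continues $\mathsf s$ to a neighborhood of $C\cup C_l$. The germs along $C$ are unchanged, so by local finiteness we obtain a solution near $\Sigma$.

Finally, $A=\bar A+\int_0^t\mathbf i_{\partial_t}F\,dt$ satisfies $dA=F$ and \eqref{prelim}. Any other potential $A'$ with the same $F$ and $\bar A$ equals $A+d\int_0^tA'(\partial_t)\,dt$. This completes the proof. $\qquad\blacksquare$

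\section{Electromagnetic solids and fluids}\label{sec5}

\subsection{Natural states}

Write $\cL^-=-\hat\epsilon(X,C,E,B)\sqrt{-\g(\partial_t,\partial_t)}\,dt\wedge d^nX$. Here $C$ is the right Cauchy-Green tensor, and $E,B$ are the rest frame fields viewed as tensors on the body. Call a state \textit{natural} if $v=0$, $F^\pm=0$, $\hat\epsilon>0$, the first derivatives of $\hat\epsilon$ in $(C,E,B)$ vanish, and its Hessian is negative definite in $E$ and positive definite in $(C,B)$. Nothing is required of the derivatives that mix $E$ with $(C,B)$.

\begin{proposition}\label{natural}
Every state sufficiently close to a natural state is stable.
\end{proposition}

\begin{proof}
At a natural state, $Q^-=\hat\epsilon|\partial_t\xi|^2-\hat\epsilon''(2\operatorname{sym}\nabla\xi,\delta E,\delta B)$ and $Q^+=|\delta E|^2-|\delta B|^2$. This gives (S1). Taking $\phi=0$ and using Korn's inequality on $\Omega$ gives (S2). Both conditions are open: $Q^\pm$ depend continuously on the state, and by (S1) and \eqref{rankone} the supremum in $W$ may be restricted to $\|\dd\phi\|\le C(\|\dd\xi\|+\|\dd a\|)$.
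\end{proof}

\subsection{Ill-posedness at negative energy}

Let $n=3$ and $X_0\in\partial\cB$, and assume (S1). Construct $\HH_0$ from $Q^-+Q^+$ as in \S\ref{sec4}, leaving out the metric components. The \textit{frozen problem} is
\begin{equation}\label{frozen}
\partial_tz=\cJ\HH_0z,\qquad\mathsf B\HH_0z=0,\qquad z(t)\in\cZ .
\end{equation}
It is the linearization of the equations for the body and the field about the piecewise constant state, in the fixed metric $\g(X_0)$. Call the state \textit{reversible} if $v=0$ and either $B^\pm=0$ and the law is even in $B$, or $E^\pm=0$ and the law is even in $E$.

\begin{theorem}[Sharpness]\label{illposed}
Suppose that a reversible boundary state satisfies {\rm(S1)} and the bulk condition \eqref{LH}, and that $W$ takes a negative value. Then there are $\Lambda,c>0$ and solutions $z_N$ of \eqref{frozen}, $N\ge1$, with values in $\bigcap_mH^m(\Omega)$, such that
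\[
\|z_N(0)\|_{H^m}\le C_mN^m,\qquad\|z_N(t)\|_{L^2}\ge c\,e^{\Lambda Nt}\quad(t\ge0).
\]
In particular, no estimate $\|z(t)\|_{L^2}\le C\|z(0)\|_{H^m}$ holds for any $t>0$ and any $m$.
\end{theorem}

\begin{proof}
\step1{Splitting} Split $z=(z_1,z_2)$ into parts even and odd under time reversal. The part $z_2$ consists of the momentum of $\xi$, together with the magnetic entries if $B^\pm=0$ and the law is even in $B$, and with the electric entries otherwise. Reversibility gives $\HH_0=\operatorname{diag}(\HH_1,\HH_2)$, and $\cJ(z_1,z_2)=(\cD z_2,-\cD^*z_1)$ for a closed operator $\cD$.

The matrix $\HH_2$ is positive definite. In the second case it is $\mathsf M^{-1}$. In the first case we use \eqref{legendre}, $\mathsf M>0$, and \eqref{LH} with $\xi=0$: every spatial $2$-form is decomposable, and the term mixing $a$ and $\phi$ vanishes by parity.

Moreover, $\HH_0$ is positive definite on $\ran J^n$. On that space $p$ has no normal component, so we may take $e'=\phi^\pm dX^n$ in \eqref{legendre}. Then \eqref{LH} and \eqref{rankone} give positivity when $b\ne0$, and $\mathsf M>0$ gives it when $b=0$.

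\step2{Negative spectrum} Take $b=(\dd\xi,\dd a)$ with $W(\xi,a)<0$, and let $e$ be the maximizer in $W$ among $L^2$ limits of gradients. Then $p=\mathsf Me+\mathsf Nb$ is orthogonal to all gradients, hence to $\ker\dd$. So $z=(p,b)\in\cZ$, and \eqref{legendre} with $e'=e$ gives $\langle\HH_0z,z\rangle=W(\xi,a)<0$. As $\HH_2>0$ and $z_1\in\overline{\ran\cD}$, the form
\[
\mathfrak q(\zeta)=\langle\HH_1\cD\zeta,\cD\zeta\rangle
\]
takes a negative value. It still does on the fields whose frequencies in $(X^1,X^2)$ lie in some large ball. On this subspace, $\cD\zeta$ is a field with values in $\ran J^n$ plus a term of norm $O(\|\zeta\|)$. Hence $\mathfrak q(\zeta)\ge c\|\cD\zeta\|^2-C\|\zeta\|^2$, and $\mathfrak q$ is closed and bounded below there. For the scalar product $\langle\HH_2^{-1}\cdot,\cdot\rangle$ it defines the self-adjoint operator $\mathcal A=\HH_2\cD^*\HH_1\cD$, which has negative spectrum.

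\step3{Growth} Choose $\zeta_0\ne0$ with spectral support in a compact subset of $(-\infty,-\Lambda^2]$, for some $\Lambda>0$. Set $\zeta(t)=e^{t\sqrt{-\mathcal A}}\zeta_0$ and $z=(\cD\zeta,\HH_2^{-1}\partial_t\zeta)$. Then $\partial_tz=\cJ\HH_0z$ and $\|z(t)\|\ge ce^{\Lambda t}$. Also $z(t)\in\cZ$, since $\partial_t\zeta\in\ran\mathcal A$. All tangential derivatives of $z$ are in $L^2$, and Lemma \ref{normal} supplies the normal ones as in the proof of Lemma \ref{linear}. Take $z_N=N^{3/2}z(Nt,NX)$.
\end{proof}

\subsection{Examples}

\paragraph{Example 1: a dielectric solid.} Let $n=3$, let $G_0$ be the reference metric of the body, and take
\begin{equation}\label{law}
\epsilon=\epsilon_0(\rho)+\frac{\mu_{\rm s}}4\big|\operatorname{dev}\log(G_0^{-1}C)\big|^2-\frac\varepsilon2|E|^2+\frac\sigma2|B|^2,
\end{equation}
where $\operatorname{dev}$ is the trace-free part, and $\mu_{\rm s}>0$ and $\varepsilon\ge\sigma>0$ are constants. Put $p_0=\rho\epsilon_0'-\epsilon_0$ and $\kappa=\rho^2\epsilon_0''$, and assume $\epsilon_0'>0$ and $\kappa>0$. Consider a boundary state with $v=0$, $B^\pm=0$, $C$ proportional to $G_0$, and $E^\pm$ normal to the surface. In terms of normal components, the junction conditions read
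\begin{equation}\label{equil}
D:=\varepsilon E^-=E^+,\qquad p_0=-\tfrac12D[E].
\end{equation}

\begin{proposition}\label{dielectric}
This state satisfies {\rm(S1)} and \eqref{LH} for every value of $E^+$. It is stable if and only if \eqref{threshold} holds. If the opposite strict inequality holds, Theorem \ref{illposed} applies.
\end{proposition}

\begin{proof}
Condition (S1) follows from
\[
Q^-(dt\otimes\xi,dt\wedge a)=\rho\epsilon_0'|\xi|^2+(\varepsilon-\sigma)|\xi\times E^-|^2+\varepsilon|a|^2 .
\]
For a static variation put $\psi^\pm=\phi+E^\pm\xi_3$, and
\[
\mathcal E=\kappa(\dv\xi)^2+2\mu_{\rm s}|\operatorname{dev}\operatorname{sym}\nabla\xi|^2,\qquad\mathcal I=(\dv\xi)^2-\tr\big((\nabla\xi)^2\big).
\]
The varied electric field is $E-\lambda(I+\lambda\nabla\xi)^{-T}\nabla\psi$, and the volume factor is $\det(I+\lambda\nabla\xi)$. Expanding to second order gives
\[
-Q^-=\mathcal E+\sigma|\dd a|^2-\varepsilon|\nabla\psi|^2-\big(p_0+\tfrac12DE^-\big)\mathcal I+2D\big(\dv\xi\;\partial_3\psi-\partial_3\xi\cdot\nabla\psi\big).
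\]
The same formula gives $-Q^+$, with $E^+$ for $E^-$, $\mathcal E=p_0=0$ and $\varepsilon=\sigma=1$. The last two terms are divergences. In the bulk they integrate to zero, which proves \eqref{LH}. Since $[\psi]=[E]\xi_3$, their total integral over the two half-spaces is
\[
\big(-2p_0+D[E]-2D[E]\big)\int_{\partial\Omega}\xi_3(\partial_1\xi_1+\partial_2\xi_2),
\]
which vanishes by \eqref{equil}. The supremum over $\phi$ corresponds to $\psi^\pm$ harmonic with the prescribed jump. Let $\hat\xi_3(k)$ be the unitary Fourier transform of $\xi_3|_{\partial\Omega}$. We obtain
\[
W=\int_\Omega\big(\mathcal E+\sigma|\dd a|^2\big)+\int_{\R^3\setminus\Omega}|\dd a|^2-\frac{\varepsilon[E]^2}{1+\varepsilon}\int|k|\,|\hat\xi_3|^2dk .
\]
For given $\xi_3|_{\partial\Omega}$, the infimum of $\int_\Omega\mathcal E$ is $\frac{\mu_{\rm s}}{1-\nu}\int|k||\hat\xi_3|^2dk$, where $\nu=\frac{3\kappa-2\mu_{\rm s}}{2(3\kappa+\mu_{\rm s})}$ is Poisson's ratio. This is the Fourier form of Boussinesq's solution for a normally loaded half-space \cite[Ch.~3]{Jo}. The two coefficients $\frac{\varepsilon[E]^2}{1+\varepsilon}$ and $\frac{\mu_{\rm s}}{1-\nu}$ are the two sides of \eqref{threshold}. If that inequality holds, Korn's inequality gives (S2). At equality $W$ is not coercive, and beyond it $W$ takes negative values.
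\end{proof}

\begin{remark}[Compatible data]
All these states occur in solutions of \eqref{system}. Take the static metric $-e^{2U}dt^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$, a radial field with $r^2D$ constant, $j=0$, and $G_0$ equal to the spatial metric. The equations reduce to
\[
m'=\frac\chi2r^2\Big(\epsilon_0+\frac{D^2}{2\varepsilon}\Big),\qquad U'=\frac{m+\frac\chi2r^3(p_0-D^2/2\varepsilon)}{r(r-2m)},\qquad p_0'=-(\epsilon_0+p_0)U' .
\]
This system is regular near any radius $r_0>2m$. Its solution matches a Reissner-Nordstr\"om exterior at $r_0$ when \eqref{equil} holds there.

Data without symmetry are obtained as follows. In a compact part of the interior of the body, perturb slightly the fundamental forms of $\Sigma$ and, by exact forms, the pull-backs of $F$ and $\Pi$. Since $\epsilon_0'>0$ and (S1) holds, the implicit function theorem solves the Einstein constraints for $v$ and $\rho$, the latter by a change of the reference mass form. The new data are compatible by Remark \ref{compat}.
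\end{remark}

\paragraph{Example 2: a polarizable liquid.} Take $\mu_{\rm s}=0$ and $\sigma=\varepsilon$ in \eqref{law}, with the state \eqref{equil}. The electromagnetic part of $\cL^-$ is then $\varepsilon$ times the Maxwell density. In spacetime variables, the frozen bulk equations are therefore those of acoustics and the vacuum Maxwell equations.

Look for perturbations proportional to $e^{\Lambda t+ikX^1}$, and set $q^2=k^2+\Lambda^2$ and $q_{\rm s}^2=k^2+\rho\epsilon_0'\Lambda^2/\kappa$, with $q,q_{\rm s}>0$. Take a surface displacement $\alpha$, a pressure wave $\varpi e^{q_{\rm s}X^3}$, and transverse magnetic waves with $\delta E_3=a^\pm e^{\mp qX^3}$. The junction conditions and the motion of the surface give
\[
a^+=\varepsilon a^-,\qquad q(a^++a^-)=k^2[E]\alpha,\qquad\varpi=D(a^--a^+),\qquad\rho\epsilon_0'\Lambda^2\alpha=-q_{\rm s}\varpi .
\]
A nonzero solution exists when
\[
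\rho\epsilon_0'\,\Lambda^2q=\frac{\varepsilon[E]^2}{1+\varepsilon}\,k^2q_{\rm s}.
\]
If $[E]\ne0$, the left side is the smaller one at $\Lambda=0$ and the larger one for large $\Lambda$. By homogeneity there is a root $\Lambda=\Lambda_0|k|$ with $\Lambda_0>0$. For this liquid, with $\varepsilon\ne1$, every nonzero normal field makes the frozen problem ill-posed.

\section{Conclusion}

For electromagnetic solids, the variational principle of \cite{GB2} determines the evolution as well as the equations: stable compatible data have exactly one local development. For reversible boundary states with stable bulk, the sign of $W$ separates nonlinear solvability from linear ill-posedness.

Three questions remain open here. We have not proved nonexistence for the nonlinear problem when $W$ takes negative values. For states that are not reversible, such as those with both electric and magnetic fields, we have shown only that stability is sufficient. Finally, when $W$ is nonnegative but not coercive, as for fluids without polarization or magnetization, lower order conditions such as the Taylor sign condition are expected to decide the outcome.

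\end{document}
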